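\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diag{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\mathbf S}
\newcommand{\bi}{\mathbf I}
\newcommand{\ep}{\epsilon}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bochner-Riesz means and the Hamilton-Jacobi equation]
{Hermite and special Hermite Bochner-Riesz means \\ via the Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local $L^p$ bounds of Lee and Ryu, with the sharp
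summability index, for the Bochner-Riesz means of the Hermite and special Hermite
expansions. There is a single dyadic decomposition, no critical point is computed,
and the curvature condition is read off from the Hamilton-Jacobi equation.
A separate averaging argument then removes the hypothesis that excludes caustics.
For the special Hermite expansion this gives global bounds in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
The Hermite operator
\[
\cH=-\Delta+|x|^2,\qquad x\in\R^d,
\]
has an orthonormal basis of eigenfunctions in $L^2(\R^d)$, the Hermite functions.
Its eigenvalues are $2k+d$, $k\in\N_0$, and an eigenfunction with eigenvalue $2k+d$
has parity $(-1)^k$. See \cite{Th93} for these facts and for the kernel formulas
used below.

\subsection{The Hermite expansion}
Let $d\ge2$. The Bochner-Riesz problem for $\cH$ asks when the operators
\[
S_\lambda^\delta(\cH)=\Big(1-\frac{\cH}{\lambda}\Big)_+^\delta,\qquad \lambda>0,
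\]
are uniformly bounded on $L^p$. Such a bound, even one localized to a fixed ball,
can be transplanted to the Laplacian \cite{KST}. For $p\ne2$ it therefore requires
\[
\delta>\delta(d,p):=\max\Big\{d\Big|\frac1p-\frac12\Big|-\frac12,\,0\Big\}.
\]
Karadzhov \cite{Kar} showed that this condition suffices when $p\ge 2d/(d-2)$.
Thangavelu \cite{Th98} reached $p\ge 2(d+1)/(d-1)$ for the means restricted to a fixed
compact set. Both arguments rest on $L^2$--$L^p$ bounds for the spectral projections.

Lee and Ryu \cite{LR} found that the condition does not always suffice for the global
estimate. They also proved a local estimate beyond Thangavelu's range. Set
\[
p_0(n)=\begin{cases}
2(3n+2)/(3n-2), & n \text{ even},\\
2(3n+1)/(3n-3), & n \text{ odd},
\end{cases}
\]
and, for $0<c_0<1$,
\begin{gather*}
\cD(x,y)=1+\inp xy^2-|x|^2-|y|^2,\\
\mathfrak D(c_0)=\{(x,y): |x|,|y|\le1-c_0,\ \cD(x,y)>c_0^2\}.
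\end{gather*}
We write $E_\lambda=\sqrt\lambda\,E$. Our main purpose is a simpler proof of their theorem.

\begin{thm}[Lee and Ryu]\label{thm:H}
Let $d\ge2$, $p_0(d)\le p\le\infty$, and $\delta>\delta(d,p)$. If $E,F\subset\R^d$ are
compact and $E\times F\subset\mathfrak D(c_0)$, then
\[
\sup_{\lambda>0}\|\chi_{E_\lambda}S_\lambda^\delta(\cH)\chi_{F_\lambda}\|_p<\infty.
\]
\end{thm}

The statement in \cite{LR} has $p>p_0(d)$. Including the endpoint costs nothing,
since the inequality for $\delta$ is strict.

\subsection{The special Hermite expansion}
The twisted Laplacian on $\R^{2d}$, $d\ge1$, is
\[
\cL=\sum_{j=1}^{2d}\Big(-i\partial_{x_j}+\frac12(\bs x)_j\Big)^2,\qquad
\bs=\begin{pmatrix}0&-\bi_d\\ \bi_d&0\end{pmatrix}.
\]
Its spectrum is again $2\N_0+d$, and we set
$S_\lambda^\delta(\cL)=(1-\cL/\lambda)_+^\delta$. Stempak and Zienkiewicz \cite{SZ}
obtained uniform bounds for $\delta>\delta(2d,p)$ when $p>2(2d+1)/(2d-1)$.
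Our argument also gives the second local theorem of \cite{LR}.

\begin{thm}[Lee and Ryu]\label{thm:L}
Let $p_0(2d)\le p\le\infty$, $\delta>\delta(2d,p)$, and $0<c_0<2$. If
$E,F\subset\R^{2d}$ are compact and $|x-y|\le2-c_0$ on $E\times F$, then
\[
\sup_{\lambda>0}\|\chi_{E_\lambda}S_\lambda^\delta(\cL)\chi_{F_\lambda}\|_p<\infty.
\]
\end{thm}

\subsubsection*{Estimates across the caustic}
The hypotheses on $E\times F$ keep the rescaled kernels away from the caustics
$\{\cD=0\}$ and $\{|x-y|=2\}$, where stationary points degenerate. For $\cL$ on $\R^2$,
Jeong, Lee, and Ryu \cite{JLR} removed the hypothesis by decomposing the kernel
dyadically and angularly near the caustic. The proof given here leads to the
following extension, for which we know no earlier reference apart from that planar case.

\begin{thm}\label{thm:ext}
\textup{(i)} Let $d,p,\delta$ be as in Theorem \ref{thm:H}, and let $E$ be a compact
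subset of the open unit ball. Then
$\sup_{\lambda>0}\|\chi_{E_\lambda}S_\lambda^\delta(\cH)\|_p<\infty$.

\textup{(ii)} Let $d,p,\delta$ be as in Theorem \ref{thm:L}. Then
$\sup_{\lambda>0}\|S_\lambda^\delta(\cL)\|_p<\infty$.
\end{thm}

Theorem \ref{thm:H} is proved entirely within Section \ref{sec:H}.
Section \ref{sec:ext} is needed only for Theorem \ref{thm:ext}.

\subsubsection*{\bf The method}
We keep the outer frame of \cite{LR}. The means are written through the Schr\"odinger
propagator, periodicity and a dyadic decomposition in time are used, and stationary phase
leads to the oscillatory integral theorem of Guth, Hickman, and Iliopoulou \cite{GHI}.
That general theorem is the only deep input, here as in \cite{LR}. Some input of this kind
is needed, because Theorem \ref{thm:H} implies the Euclidean Bochner-Riesz estimate in
the same range. Most of the proof in \cite{LR} is the passage from the propagator to that
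theorem, and we replace this passage by two observations.

First, when the piece with time of size $\rho$ is rescaled by $\rho$ in both space and
time, its phase is smooth in $\rho$ up to and including $\rho=0$. Uniformity in $\rho$
thus follows from compactness. This dispenses with the dyadic decompositions of the
multiplier and of $|x-y|$, with the resulting case analysis, and with the formulas and
derivative bounds for the critical points.

Second, Lee and Ryu verify ellipticity by computing and diagonalizing the second
fundamental form, once for $\cH$ and once for $\cL$. They observe that the $x$-gradient of
their phase lies on a sphere, and use this to bound the rank of the mixed Hessian from
above. But eliminating one time variable lowers that rank by at most one. The gradient
therefore parametrizes an open piece of the sphere, and ellipticity follows.
Obtaining curvature from an eikonal equation is a classical device for the Riemannian
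distance function; see \cite[Chapter 5]{So}.

For Theorem \ref{thm:ext} we change the representation of the input by a Fourier
transform, as in Maslov's treatment of caustics \cite{MF}. A single such transform does not
preserve $L^p$ norms. We average over a family of them and use the $L^4$ extension estimate
for the parabola. The averaged bound is a form of local smoothing for the one-dimensional
Schr\"odinger equation; compare Rogers \cite{Ro}.

\subsubsection*{\bf Notation}
For an operator $T$, $\|T\|_p$ is its $L^p\to L^p$ norm. For the integral operators
considered here it suffices to test this norm on bounded functions with compact support.
The gradient $\partial_x$ is a column vector, and
$\partial_x\partial_y^\intercal=(\partial_{x_j}\partial_{y_k})_{j,k}$.
Constants implicit in $\lesssim$ are independent of the parameters
$\lambda,\rho,\mu,w,\kappa,\tau$ below. The letter $N$ denotes a large integer, which may
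depend on $p$ and $\ep$ and may increase from line to line. For $n\ge2$ we have
$2n/(n-1)\le p_0(n)\le4$, so
\begin{equation}\label{eq:index}
\delta(n,p)=\frac n2-\frac12-\frac np,\qquad p\ge p_0(n).
\end{equation}

\section{The Hermite means: Proof of Theorem \ref{thm:H}}\label{sec:H}

\subsection{Decomposition in time}\label{sec:time}
We may assume $\lambda\ge1$, since otherwise $S_\lambda^\delta(\cH)=0$. Let
$I=\{s:1/2\le|s|\le3/2\}$. For $0<\rho\le1$ and a smooth function $\eta$ supported in
$I$, set
\[
T_\rho[\eta]=\int\eta(s)\,e^{i\rho s(\lambda-\cH)}\,ds,\qquad \mu=\lambda\rho.
\]

\begin{thm}\label{thm:key}
Let $E,F,p$ be as in Theorem \ref{thm:H}. For every $\ep>0$,
\begin{equation}\label{eq:key}
\|\chi_{E_\lambda}T_\rho[\eta]\chi_{F_\lambda}\|_p
\lesssim\|\eta\|_{C^N}(1+\mu)^{\delta(d,p)+\ep}.
\end{equation}
\end{thm}

We first deduce Theorem \ref{thm:H} from this estimate.

\begin{proof}[Proof of Theorem \ref{thm:H}]
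Fix a smooth function $\beta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$.
Put $m(r)=r_+^\delta\beta(r)$. Then
\[
S_\lambda^\delta(\cH)=m(1-\cH/\lambda)
=\frac{\lambda}{2\pi}\int\widehat m(\lambda t)\,e^{it(\lambda-\cH)}\,dt.
\]
Since $\widehat m^{(j)}$ is the Fourier transform of $(-i)^jr_+^{\delta+j}\beta(r)$, we have
$|\widehat m^{(j)}(t)|\le C_j(1+|t|)^{-1-\delta-j}$.

Choose a smooth $\theta$ supported in $[-1,1]$ with $\sum_{k\in\Z}\theta(t-k\pi/2)=1$.
The function $\psi(s)=\beta(|s|)-\beta(2|s|)$ is supported in $I$, and
$\sum_\rho\psi(t/\rho)=1$ for $0<|t|\le1$, where $\rho$ runs over $1,\frac12,\frac14,\dots$.
Writing $t=k\pi/2+\rho s$, we obtain
\[
S_\lambda^\delta(\cH)=\sum_\rho\sum_{k\in\Z}T_\rho[\eta_{k,\rho}]\,
e^{i\frac{k\pi}2(\lambda-\cH)},\qquad
\eta_{k,\rho}(s)=\frac\mu{2\pi}\,\widehat m\Big(\frac{k\pi\lambda}2+\mu s\Big)
\theta(\rho s)\psi(s).
\]
The sum converges in the $L^2$ operator norm because $\widehat m\in L^1$. On the support of
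$\eta_{k,\rho}$ we have $|k\pi\lambda/2+\mu s|\gtrsim\mu+\lambda|k|$. As
$1+\mu\lesssim\lambda$, this gives
\[
\sum_k\|\eta_{k,\rho}\|_{C^N}\lesssim\sum_k\mu(1+\mu+\lambda|k|)^{-1-\delta}
\lesssim\mu(1+\mu)^{-1-\delta}.
\]
By the parity of the eigenfunctions, $e^{i\frac{k\pi}2(\lambda-\cH)}f(x)$ is a unimodular
constant times $f((-1)^kx)$. Also $E\times(-F)\subset\mathfrak D(c_0)$. We apply
\eqref{eq:key} to $F$ and to $-F$, with $2\ep=\delta-\delta(d,p)$, and get
\[
\|\chi_{E_\lambda}S_\lambda^\delta(\cH)\chi_{F_\lambda}\|_p
\lesssim\sum_\rho\lambda\rho\,(1+\lambda\rho)^{-1-\ep}\lesssim1.\qedhere
\]
\end{proof}

\subsection{Rescaling and localization}\label{sec:scale}
We turn to \eqref{eq:key}, and normalize $\|\eta\|_{C^N}\le1$. By Mehler's formula, for
$0<|t|<\pi/2$ the kernel of $e^{-it\cH}$ is
\[
(2\pi i\sin2t)^{-\frac d2}\exp\Big(\frac i4\big(|x-y|^2\cot t-|x+y|^2\tan t\big)\Big).
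\]
Given $w\in\R^d$, replace $x,y$ by $\sqrt\lambda(w+\rho x)$, $\sqrt\lambda(w+\rho y)$.
We see that the left side of \eqref{eq:key} is the norm of the operator with kernel
\begin{equation}\label{eq:kernel}
\cK_w(x,y)=\chi_E(w+\rho x)\,\chi_F(w+\rho y)\ \mu^{\frac d2}\!\int e^{i\mu\phi}a(s)\,ds,
\end{equation}
where $a(s)=\eta(s)(2\pi i\rho^{-1}\sin2\rho s)^{-d/2}$ and
\begin{equation}\label{eq:phase}
\begin{gathered}
\phi(s,x,y;\rho,w)=s+\gamma|u|^2-\gamma^{-1}|v|^2,\\
\gamma=\rho\cot\rho s,\qquad u=\frac{x-y}2,\qquad v=w+\rho\,\frac{x+y}2.
\end{gathered}
\end{equation}
Since $3/2<\pi/2$, both $\gamma$ and $\rho^{-1}\sin2\rho s$ extend to smooth nonvanishing
functions of $(s,\rho)$ on a neighborhood of the compact set $I\times[0,1]$.
In particular $\|a\|_{C^N}\lesssim1$. From $\partial_s\gamma=-(\gamma^2+\rho^2)$ we get
\begin{equation}\label{eq:deriv}
\partial_s\phi=1-(\gamma^2+\rho^2)\big(|u|^2+\gamma^{-2}|v|^2\big),\qquad
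\partial_x\phi=\gamma u-\rho\gamma^{-1}v.
\end{equation}

Suppose that $w+\rho x\in E$ and $|x-y|\ge4$. Then $|u|\ge2$ and $|v|\le1+|u|$, so the
$s$-derivatives of $\phi/|u|^2$ are bounded on $I$. Moreover
$\gamma^2+\rho^2=\rho^2/\sin^2\rho s\ge4/9$, so $\partial_s\phi\le-|u|^2/6$.
Integration by parts gives
\begin{equation}\label{eq:tail}
|\cK_w(x,y)|\lesssim\mu^{\frac d2}(1+\mu|x-y|^2)^{-d}.
\end{equation}
The right side is a convolution kernel whose integral is independent of $\mu$. When
$\mu\le1$, \eqref{eq:tail} holds trivially for $|x-y|\le4$ as well, and \eqref{eq:key} follows.

Now let $\mu\ge1$. Take $w=0$ and tile $\R^d$ by unit cubes. By \eqref{eq:tail}, the pairs
of cubes $Q\times Q'$ with $\dist(Q,Q')\ge4$ together contribute $O(1)$ to the norm. The other
pairs form $O(1)$ block diagonal operators, one for each offset between $Q$ and $Q'$, so it
suffices to treat a single pair. We may assume that $\rho Q$ contains a point $w\in E$.
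Translation by $-w/\rho$ turns $\cK_0$ into $\cK_w$ and moves both cubes into
$B=\{|x|\le4+2\sqrt d\}$. Thus it remains to show
\begin{equation}\label{eq:local}
\|\chi_B\,\cK_w\,\chi_B\|_p\lesssim\mu^{\delta(d,p)+\ep},\qquad
\mu\ge1,\quad 0<\rho\le1,\quad w\in E.
\end{equation}

\subsection{The Hamilton-Jacobi equation}\label{sec:HJ}
We derive \eqref{eq:local} from a general statement. Let $n\ge2$, and let
$\phi(s,x,y;\kappa)$ be a smooth real function on an open set
$\Omega\subset\R\times\R^n\times\R^n\times\R^l$. Consider the conditions
\begin{gather}
\partial_s\phi+|\partial_x\phi+b(x;\kappa)|^2=W(x;\kappa),\tag{H1}\label{H1}\\
\det\partial_x\partial_y^\intercal\phi\ne0,\tag{H2}\label{H2}\\
(\partial_s\phi,\partial_s^2\phi)\ne(0,0).\tag{H3}\label{H3}
\end{gather}
Here $b$ and $W$ are smooth, take values in $\R^n$ and $\R$, and do not depend on $s,y$.
For a smooth amplitude $a$, set
\begin{equation}\label{eq:T}
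\cT f(x)=\iint e^{i\mu\phi(s,x,y;\kappa)}a(s,x,y)f(y)\,ds\,dy.
\end{equation}

\begin{prop}\label{prop:HJ}
Suppose that \eqref{H1}--\eqref{H3} hold on $\Omega$. Let $K\subset\Omega$ be compact,
$p_0(n)\le p\le\infty$, and $\ep>0$. Then there are $C,N$ such that
\begin{equation}\label{eq:HJ}
\|\cT\|_p\le C\|a\|_{C^N}\,\mu^{-\frac12-\frac np+\ep}
\end{equation}
whenever $\mu\ge1$ and $\supp a\times\{\kappa\}\subset K$.
\end{prop}

Granting this, we finish the proof of Theorem \ref{thm:key}.

\begin{proof}[Proof of \eqref{eq:local}]
Take the phase \eqref{eq:phase}, with $\kappa=(\rho,w)$. By \eqref{eq:deriv},
\[
\partial_s\phi+|\partial_x\phi|^2=1-|v+\rho u|^2=1-|w+\rho x|^2,\qquad
\partial_x\partial_y^\intercal\phi=-\frac{\gamma^2+\rho^2}{2\gamma}\,\bi_d.
\]
So \eqref{H1} and \eqref{H2} hold. We check \eqref{H3} on the compact set
\[
K_0=\{(s,x,y;\rho,w)\in I\times B\times B\times[0,1]\times E:\
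w+\rho x\in E,\ w+\rho y\in F\}.
\]
Again by \eqref{eq:deriv},
\begin{align*}
\partial_s\phi&=1-(\rho|u|+|v|)^2-(\gamma|u|-\rho\gamma^{-1}|v|)^2,\\
\partial_s^2\phi&=2\gamma^{-1}(\gamma^2+\rho^2)\big(\gamma^2|u|^2-\rho^2\gamma^{-2}|v|^2\big).
\end{align*}
If $\partial_s^2\phi=0$, then $\partial_s\phi=1-(\rho|u|+|v|)^2$. This does not vanish on
$K_0$, because it is a factor of
\[
\cD(w+\rho x,w+\rho y)=\cD(v+\rho u,v-\rho u)
=\big(1-(\rho|u|+|v|)^2\big)\big(1-(\rho|u|-|v|)^2\big).
\]
Hence \eqref{H1}--\eqref{H3} hold on an open set $\Omega\supset K_0$. Fix a function in
$C_c^\infty(\Omega)$ equal to $1$ on $K_0$. Inserting it into the integral in
\eqref{eq:kernel} does not change $\cK_w$ on $B\times B$. Now Proposition \ref{prop:HJ}
and \eqref{eq:index} give \eqref{eq:local}.
\end{proof}

\subsection{Two facts on oscillatory integrals}
The first fact is the estimate for Carleson-Sj\"olin operators with elliptic phase.

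\begin{thm}[{\cite[Theorem 1.2]{GHI}}]\label{thm:GHI}
Let $n\ge2$, and let $\Phi(x,\omega;\kappa)$ be smooth and real near a point of
$\R^n\times\R^{n-1}\times\R^l$. Suppose that, at this point,
\begin{enumerate}
\item[(C1)] the vectors $\partial_{\omega_j}\partial_x\Phi$, $1\le j\le n-1$, are linearly
independent;
\item[(C2)] for a vector $\nu$ orthogonal to them, the matrix
$\big(\inp{\partial_{\omega_j}\partial_{\omega_k}\partial_x\Phi}{\nu}\big)_{j,k}$ is
positive definite.
\end{enumerate}
Then the point has a neighborhood $V$ with the following property. For
$p_0(n)\le p\le\infty$ and $\ep>0$ there are $C,N$ such that
\[
\Big\|\int e^{i\mu\Phi(x,\omega;\kappa)}A(x,\omega)g(\omega)\,d\omega\Big\|_{L^p(\R^n)}
\le C\|A\|_{C^N}\,\mu^{-\frac np+\ep}\|g\|_{L^p(\R^{n-1})}
\]
whenever $\mu\ge1$ and $\supp A\times\{\kappa\}\subset V$.
\end{thm}

The case $n=2$ goes back to \cite{CS,Ho}, and the case $n=3$ to \cite{Le}. The theorem in
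\cite{GHI} is stated for one phase and one amplitude. Its proof gives a constant that is
uniform over a class of normalized phases, hence locally uniform in $\kappa$; see
\cite[Sections 1.2 and 4]{GHI}. The same uniformity is used in \cite{LR}. The dependence on
$A$ follows by writing $A$ as a fixed cutoff times a Fourier series.

The second fact is stationary phase with parameters; see \cite[Section 1.1]{So}.

\begin{lem}\label{lem:sp}
Let $\varphi(t,z)$ be smooth and real near $(t_0,z_0)$, where $t_0\in\R^k$ is a
nondegenerate critical point of $\varphi(\cdot,z_0)$. Let $\sigma(z)$ be the critical point
of $\varphi(\cdot,z)$ given by the implicit function theorem. There are balls $U\ni t_0$ and
$V\ni z_0$ such that, for smooth $a(t,z)$ vanishing when $t\notin U$,
\[
\int e^{i\mu\varphi(t,z)}a(t,z)\,dt=\mu^{-\frac k2}e^{i\mu\varphi(\sigma(z),z)}A_\mu(z),
\qquad z\in V,\quad\mu\ge1,
\]
with $\|A_\mu\|_{C^j(V)}\le C_j\|a\|_{C^{j+k+1}}$ for every $j$.
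\end{lem}

Indeed, the Morse lemma with parameters turns $\varphi(t,z)-\varphi(\sigma(z),z)$ into a
fixed nondegenerate quadratic form $q(t)$. One then differentiates in $z$ under the integral
and uses $|\int e^{i\mu q}g\,dt|\lesssim\mu^{-k/2}\|\widehat g\|_1$.

\subsection{Proof of Proposition \ref{prop:HJ}}
Normalize $\|a\|_{C^N}\le1$. By a partition of unity in $(s,x,y,\kappa)$, it suffices to
show that each $P\in\Omega$ has a compact neighborhood $K$ for which \eqref{eq:HJ} holds.
If $\partial_s\phi(P)\ne0$, integration by parts shows that the kernel of $\cT$ is
$O(\mu^{-n})$. Its support is bounded, so \eqref{eq:HJ} follows.

Suppose that $\partial_s\phi(P)=0$. By \eqref{H3} and Lemma \ref{lem:sp}, the kernel of $\cT$ is
\[
\mu^{-\frac12}e^{i\mu\Phi(x,y;\kappa)}A(x,y),\qquad
\Phi(x,y;\kappa)=\phi(\sigma,x,y;\kappa).
\]
Here $\sigma=\sigma(x,y;\kappa)$ solves $\partial_s\phi=0$, and $A$ has small support and
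derivatives bounded uniformly in $\mu,\kappa$. Put $\Gamma=\partial_x\Phi+b$. Since
$\partial_x\Phi=(\partial_x\phi)(\sigma,x,y;\kappa)$, \eqref{H1} and the chain rule give
\[
|\Gamma|^2=W(x;\kappa),\qquad
\partial_{y_j}\Gamma=\partial_{y_j}\partial_x\phi+(\partial_{y_j}\sigma)\,\partial_s\partial_x\phi.
\]
By the second identity and \eqref{H2}, the matrix with columns $\partial_{y_j}\Gamma$ is an
invertible matrix plus a matrix of rank at most one. After relabeling the coordinates of $y$,
its first $n-1$ columns are therefore linearly independent at $P$. Differentiating the first
identity twice in $y$, we find
\[
\inp{\partial_{y_j}\Gamma}{\Gamma}=0,\qquad
\inp{\partial_{y_j}\partial_{y_k}\Gamma}{-\Gamma}
=\inp{\partial_{y_j}\Gamma}{\partial_{y_k}\Gamma}.
\]
For $j,k\le n-1$ the right side is the Gram matrix of independent vectors, so it is positive
definite. Thus $\Phi$ satisfies (C1) and (C2) with $\omega=(y_1,\dots,y_{n-1})$,
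$\nu=-\Gamma$, and parameter $(y_n,\kappa)$. Theorem \ref{thm:GHI} and the inequalities of
Minkowski and H\"older yield, for a bounded interval $J$,
\[
\|\cT f\|_p\lesssim\mu^{-\frac12-\frac np+\ep}\int_J\|f(\cdot,y_n)\|_p\,dy_n
\lesssim\mu^{-\frac12-\frac np+\ep}\|f\|_p.
\]
This proves the proposition, and with it Theorem \ref{thm:H}. \qed

\section{The special Hermite means: Proof of Theorem \ref{thm:L}}\label{sec:L}

\subsection{Reduction to a fixed ball}
Let $n=2d$. For $0<|t|<\pi$ the kernel of $e^{-it\cL}$ is
\[
(4\pi i\sin t)^{-d}\exp\Big(\frac i4|x-y|^2\cot t+\frac i2\inp{\bs x}y\Big),
\]
and $e^{-i\pi\cL}$ is the scalar $(-1)^d$. In Section \ref{sec:time}, replace $\cH$ by $\cL$,
$k\pi/2$ by $k\pi$, and $\theta$ by $\theta(\cdot/2)$, and let $\rho$ run over
$2,1,\frac12,\dots$. This reduces the theorem to \eqref{eq:key} for $\cL$, with exponent
$\delta(n,p)+\ep$ and $0<\rho\le2$.

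The substitution of Section \ref{sec:scale} produces the factor
$e^{i\mu\inp{\bs w}{y-x}/2}$, which does not affect the norm and which we drop. What remains
is the kernel \eqref{eq:kernel}, with $n$ in place of $d$ and with
\[
a(s)=\eta(s)(4\pi i\rho^{-1}\sin\rho s)^{-d},\qquad
\phi(s,x,y;\rho)=s+\gamma|u|^2+\frac\rho2\inp{\bs x}y.
\]
Here $\gamma$ and $u$ are as in \eqref{eq:phase}. Since $|\rho s|\le3<\pi$, the functions
$\gamma$ and $\rho/\sin\rho s$ are smooth near $I\times[0,2]$. We have
\begin{equation}\label{eq:derivL}
\partial_s\phi=1-(\gamma^2+\rho^2)|u|^2,\qquad
\partial_x\phi+\frac\rho2\,\bs x=(\gamma\bi_n+\rho\bs)u.
\end{equation}
As before, $\gamma^2+\rho^2\ge4/9$ and $\partial_s\phi\le-|u|^2/6$ for $|x-y|\ge4$. So
\eqref{eq:tail} holds in dimension $n$, with no condition on $w+\rho x$, and it again suffices
to prove \eqref{eq:local} in dimension $n$.

\subsection{The conditions on the phase}
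Since $\bs$ is orthogonal and skew-symmetric, $\gamma\bi_n+\rho\bs$ is
$(\gamma^2+\rho^2)^{1/2}$ times an orthogonal matrix. Hence \eqref{eq:derivL} gives \eqref{H1}
with $b=\rho\bs x/2$ and $W=1$. It also gives \eqref{H2}, because
$\partial_x\partial_y^\intercal\phi=-(\gamma\bi_n+\rho\bs)/2$. If
$\partial_s^2\phi=2\gamma(\gamma^2+\rho^2)|u|^2$ vanishes, then $\gamma u=0$ and
$\partial_s\phi=1-\rho^2|x-y|^2/4$. Thus \eqref{H3} holds on the compact set
\[
K_0=\{(s,x,y;\rho)\in I\times B\times B\times[0,2]:\ \rho|x-y|\le2-c_0\}.
\]
The inequality defining $K_0$ is satisfied wherever $\cK_w(x,y)\ne0$. We insert a cutoff equal
to $1$ on $K_0$ and apply Proposition \ref{prop:HJ} to obtain \eqref{eq:local}. \qed

\section{Estimates across the caustic: Proof of Theorem \ref{thm:ext}}\label{sec:ext}

The conditions on $\cD(x,y)$ and $|x-y|$ were used only to verify \eqref{H3}.
That hypothesis can be dropped wherever $W$ is positive.

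\begin{prop}\label{prop:caustic}
Proposition \ref{prop:HJ} remains true if \eqref{H3} is replaced by $W>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
For (i), follow Sections \ref{sec:time}--\ref{sec:HJ} with $F=\R^d$. The reduction to
\eqref{eq:local} is unchanged, since \eqref{eq:tail} used only that $E$ lies in the unit ball.
The set $K_0$ is still compact, and $W=1-|w+\rho x|^2$ is positive on it. For (ii), follow
Section \ref{sec:L} with $E=F=\R^{2d}$ and $K_0=I\times B\times B\times[0,2]$. Here $\phi$ does
not depend on $w$, and $W=1$. In both cases Proposition \ref{prop:caustic} gives
\eqref{eq:local}.
\end{proof}

\subsection{An averaging lemma}
For $\tau\in\R^n$ let $q_\tau(y)=\frac12\sum_j\tau_jy_j^2$, and define
\[
f_\tau(\xi)=\Big(\frac\mu{2\pi}\Big)^{\frac n2}\int e^{i\mu(\inp y\xi-q_\tau(y))}f(y)\,dy.
\]
Then $\|f_\tau\|_2=\|f\|_2$ and, in the $L^2$ sense,
\begin{equation}\label{eq:inv}
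f(y)=\Big(\frac\mu{2\pi}\Big)^{\frac n2}\int e^{i\mu(q_\tau(y)-\inp y\xi)}f_\tau(\xi)\,d\xi.
\end{equation}

\begin{lem}\label{lem:avg}
Fix a cube $Q=[-R,R]^n$, and let $2\le p\le4$ and $\ep>0$. For $\mu\ge1$ and $f$ supported
in $Q$,
\[
\Big(\int_Q\|f_\tau\|_{L^p(Q)}^p\,d\tau\Big)^{\frac1p}\lesssim\mu^\ep\|f\|_p.
\]
\end{lem}

\begin{proof}
The map sending $f$ to the function $(\xi,\tau)\mapsto f_\tau(\xi)$ is a tensor product of $n$
copies of its one-variable version. By Fubini's theorem it suffices to treat that version.
The case $p=2$ is Plancherel's theorem. The gradient of $y\xi-\tau y^2/2$ in $(\xi,\tau)$ traces
the parabola $(y,-y^2/2)$. So the planar case of Theorem \ref{thm:GHI}, with a partition of
unity, bounds the norm for $p=4$ by $C\mu^{1/2}\mu^{-2/4+\ep}$. Interpolation gives the rest.
\end{proof}

\subsection{Proof of Proposition \ref{prop:caustic}}
Normalize $\|a\|_{C^N}\le1$ and localize near a point $P=(s_0,x_0,y_0;\kappa_0)$, as before.
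In view of Proposition \ref{prop:HJ}, we may assume
$\partial_s\phi(P)=\partial_s^2\phi(P)=0$. Then $|\partial_x\phi+b|^2=W>0$ at $P$.
Differentiating \eqref{H1} in $y$ and using \eqref{H2}, we get
\[
h:=\partial_y\partial_s\phi(P)
=-2\,(\partial_y\partial_x^\intercal\phi)(\partial_x\phi+b)\big|_P\ne0.
\]
Choose $\tau_0\in\R^n$ such that $M=\partial_y\partial_y^\intercal\phi(P)+\diag(\tau_0)$ is
positive definite. Set
\[
\Psi=\phi(s,x,y;\kappa)+q_\tau(y)-\inp y\xi,\qquad
\xi_0=\partial_y\phi(P)+\diag(\tau_0)y_0,
\]
and write $z=(s,x,\xi;\kappa,\tau)$, $z_0=(s_0,x_0,\xi_0;\kappa_0,\tau_0)$. When $z=z_0$, the
function $y\mapsto\Psi$ has a critical point at $y_0$ with Hessian $M$. Let $Y(z)$ be the nearby
critical point and $\widetilde\phi(z)$ the critical value.

The derivatives $\partial_s\widetilde\phi$ and $\partial_x\widetilde\phi$ equal
$\partial_s\phi$ and $\partial_x\phi$ evaluated at $y=Y(z)$. Hence $\widetilde\phi$ satisfies
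\eqref{H1}. Differentiating the equation $\partial_y\Psi=0$ shows that, at $z_0$, the Jacobian
matrix of $Y$ in $\xi$ is $M^{-1}$ and $\partial_sY=-M^{-1}h$. Therefore, at $z_0$,
\[
\partial_x\partial_\xi^\intercal\widetilde\phi=(\partial_x\partial_y^\intercal\phi)M^{-1},
\qquad
\partial_s^2\widetilde\phi=-\inp{M^{-1}h}h<0.
\]
So $\widetilde\phi$ satisfies \eqref{H1}, \eqref{H2}, and $\partial_s^2\widetilde\phi\le-c<0$ on
a ball $V$ about $z_0$, with $\xi$ in the role of $y$ and $(\kappa,\tau)$ as the parameter. We take
$V$ small enough that Lemma \ref{lem:sp} applies to $\Psi$ on $U\times V$ for some ball
$U\ni y_0$.

Fix a cutoff $\zeta(\xi)$ with small support, equal to $1$ near $\xi_0$. Then choose a compact
neighborhood $K$ of $P$ and a closed cube $Q_0$ about $\tau_0$, both so small that the following
holds for $(s,x,y;\kappa)\in K$ and $\tau\in Q_0$. If $\xi\in\supp\zeta$, then $(y,z)$ stays in a
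compact subset of $U\times V$. If $\xi\in\supp(1-\zeta)$, then $|\partial_y\Psi|\gtrsim1+|\xi|$.

Substitute \eqref{eq:inv} into \eqref{eq:T}, split $1=\zeta+(1-\zeta)$, and integrate in $y$
first. For each $\tau\in Q_0$ this gives
\[
\cT f=\widetilde\cT_\tau f_\tau+\mathcal R_\tau f_\tau.
\]
In the first term the factor $\mu^{-n/2}$ from Lemma \ref{lem:sp} cancels the factor $\mu^{n/2}$
in \eqref{eq:inv}. Thus $\widetilde\cT_\tau$ has the form \eqref{eq:T}, with phase
$\widetilde\phi$ and an amplitude whose derivatives are uniformly bounded. By integration by parts
in $y$, the kernel of $\mathcal R_\tau$ is $O(\mu^{-n}(1+|\xi|)^{-n})$, and it has bounded support
in $x$. So $\|\mathcal R_\tau f_\tau\|_p\lesssim\mu^{-n}\|f\|_2$ for every $p$.

We may assume that $f$ is supported in a fixed cube $Q=[-R,R]^n$ containing $Q_0$ and
$\supp\zeta$. Let $p=p_0(n)$. Proposition \ref{prop:HJ}, applied to $\widetilde\cT_\tau$, gives
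\[
\|\cT f\|_p\lesssim\mu^{-\frac12-\frac np+\frac\ep2}\big(\|f_\tau\|_{L^p(Q)}+\|f\|_p\big),
\qquad\tau\in Q_0.
\]
The left side does not depend on $\tau$, and $2\le p_0(n)\le4$. Averaging over $Q_0$ and using
Lemma \ref{lem:avg}, we obtain \eqref{eq:HJ} for $p=p_0(n)$.

Finally, the kernel of $\widetilde\cT_\tau$ has bounded support and is $O(\mu^{-1/2})$ by van der
Corput's lemma. Hence
\[
\|\cT f\|_\infty\lesssim\mu^{-\frac12}\|f_\tau\|_2=\mu^{-\frac12}\|f\|_2
\lesssim\mu^{-\frac12}\|f\|_\infty.
\]
Interpolation gives \eqref{eq:HJ} for $p_0(n)\le p\le\infty$. \qed

\end{document}
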